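\documentclass[smallcondensed]{svjour3}
\smartqed
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\Li}{\mathrm{Li}_2}
\begin{document}

\title{$\overline{D^0}D^0$-production in $p\bar p$-collisions at leading power in the heavy-quark mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We calculate $p\bar p\to\overline{D}{}^{(*)}D^{(*)}$ within collinear factorization, at leading power in the inverse charm mass and at order $\alpha_s^3$. The amplitude comes from the annihilation of all valence quarks. It factorizes into nucleon distribution amplitudes and the time-like Isgur--Wise function, which cancels in the ratio to $e^+e^-$ annihilation. We obtain the hard kernel for all velocities, angles and spins, and we perform the convolution in closed form for the asymptotic distribution amplitude. The double handbag amplitude is shown to be smaller by at least one power of the heavy mass. At the physical charm mass the leading term is nevertheless far below the handbag estimate.
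\end{abstract}

\section{Introduction}
\label{sec:intro}

The antiproton beams foreseen for $\overline{\text{P}}\text{ANDA}$ at FAIR \cite{PANDA} and proposed at J-PARC \cite{K10} give access to the reaction $p\bar p\to\overline{D^0}D^0$. Predictions for its cross section are spread over several orders of magnitude. Most of them rest on hadronic models, with charmonium in the $s$ channel or charmed baryons in the $t$ channel \cite{KK,KKMW,HK,SL}. A partonic description was given by Goritschnig, Pire and Schweiger \cite{GPS1,GPS2}, following the treatment of $p\bar p\to\Lambda_c^+\bar\Lambda_c^-$ in Ref.~\cite{GKS}. They take the charm mass $m_c$ as the hard scale, let a $ud$ diquark and its antiparticle annihilate into $c\bar c$, and find a few nb. The dominance of this double handbag mechanism is an assumption, and its size depends on model wave functions and on a diquark form factor.

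If $m_c$ is the hard scale, one should ask which term comes first in an expansion in $1/m_c$. We find that the double handbag amplitude falls at least like $m_c^{-5}$, whereas the annihilation of all three valence pairs gives a term of order $m_c^{-4}$. We calculate this term completely at order $\alpha_s^3$. Its ratio to the amplitude for $e^+e^-\to\overline DD$ needs no diquarks and no meson wave function. In the asymptotic limit the angular dependence of the ratio is a polynomial in the meson velocity, its longitudinal component and the rapidity, with no free parameter.

Several ingredients are known. Meson-pair production by a heavy-quark current was treated in Ref.~\cite{FG}. At zero heavy-quark velocity, and to first order in it, our hard process is the one behind the decays of $J/\psi$ and $\chi_{cJ}$ into $p\bar p$ \cite{BL,CZ,DTB}. Kivel \cite{Kivel} has calculated the three-gluon diagrams at finite velocity, projected them on the $S$ wave and integrated them numerically. The two-gluon diagrams are the massive analogue of hard two-photon exchange \cite{BK,KV,GKV}. A mechanism that passes through a colour-singlet $c\bar c$ pair was mentioned in Ref.~\cite{GKS} and set aside as being of higher order. To our knowledge the application to open charm, the full amplitude with its two- and three-gluon interference, the closed forms and the comparison of powers are new.

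\section{Annihilation mechanism}
\label{sec:mechanism}

Let $M$ be the meson mass and $\Lambda$ a hadronic scale. We take $M\to\infty$ at fixed velocity $\beta=\sqrt{1-4M^2/s}$, $0<\beta<1$, and at fixed angle. At leading power the proton is massless, $D$ and $D^*$ are degenerate, $m_c=M$, and the heavy quarks carry the momenta of their mesons. In the center-of-momentum system the momenta of proton, antiproton, $c$ and $\bar c$ are
\begin{equation}
p,\,q=\frac{\sqrt s}{2}\,(1,\,0,\,0,\,\pm1)\,,\qquad
k_c,\,k_{\bar c}=\frac{\sqrt s}{2}\,(1,\,\pm\beta\mathbf n)\,,\qquad
\mathbf n=(\sin\theta,\,0,\,\cos\theta)\,.
\end{equation}
Thus $\theta$ is the angle between the proton and the $D^0$. The forward direction of Ref.~\cite{GPS2} is $\theta=\pi$. We write $\bar x=1-x$ for any fraction and define
\begin{equation}
z=\beta\cos\theta\,,\qquad a=\tfrac12(1+z)\,,\qquad \kappa=\tfrac14\beta^2\sin^2\theta\,.
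\end{equation}

In the double handbag one $u$ quark belongs both to the fast proton and to the heavy meson. It can then carry only a fraction of order $\Lambda/M$ of the proton momentum, which suppresses the amplitude. This is avoided in the subprocess
\begin{equation}
uud+\bar u\bar u\bar d\;\to\;c\bar c\,.
\label{eq:sub}
\end{equation}
The light constituents of the mesons are here created afterwards, by the soft colour field of the receding heavy quarks. That step costs no power of $M$.

We use collinear factorization for the nucleons, as in charmonium decays \cite{BL,CZ}, and the static effective theory for the heavy quarks. At leading power, soft gluons couple to all collinear quarks of the proton through one Wilson line $Y$ \cite{BPS}. It drops out of a colour singlet because $\epsilon_{ijk}Y_{ii'}Y_{jj'}Y_{kk'}=\epsilon_{i'j'k'}$, and the same holds for the antiproton. The soft factor is therefore the matrix element of a colour-singlet current of static fields $h$. Helicity conservation along the light-quark lines leaves only the amplitudes $\mathcal M_{+-}$ and $\mathcal M_{-+}$, where the indices are the helicities of $p$ and $\bar p$. The two are related by parity. Up to an overall phase we write
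\begin{equation}
\mathcal M_{+-}=C\sqrt{\frac2s}\;\langle\overline D{}^{(*)}D^{(*)}|\,\bar h\,\Gamma\,h\,|0\rangle\,,\qquad
C=\frac{500}{3}\,\frac{(4\pi\alpha_s)^3f_N^2}{s^2}\,.
\label{eq:fact}
\end{equation}
Here $f_N$ is the nucleon decay constant. The dimensionless Dirac matrix $\Gamma$ is derived in Sect.~\ref{sec:hard}, and the number in $C$ is a convenient normalization.

We shall show that the convolution in $\Gamma$ converges, but we do not prove factorization to all orders. As for the nucleon form factor \cite{DM,KV2}, soft-spectator regions may contribute at the same power in higher orders. Counting gluon exchanges suggests that they begin at $\alpha_s^5$. They are not included.

\section{Hadronic matrix elements}
\label{sec:soft}

At leading twist a proton of positive helicity enters the hard process as \cite{CZ}
\begin{equation}
\frac{f_N}{4\sqrt6}\,\frac{\epsilon_{ijk}}{\sqrt6}\int[dx]\;\varphi(x_1,x_2,x_3)\,
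\big[u^+_iu^-_jd^+_k-u^+_id^-_ju^+_k\big]\,.
\end{equation}
The quarks have momenta $x_1p$, $x_2p$, $x_3p$ and spinors $u_\pm(p)$. The measure is $[dx]=dx_1dx_2dx_3\,\delta(1-x_1-x_2-x_3)$, and the distribution amplitude (DA) $\varphi$ integrates to one. The antiproton has the same DA, with fractions $y_i$.

Each quark annihilates with an antiquark of the same flavour and opposite helicity. The first flavour structure gives the weight $\varphi(x)\varphi(y)$. The second has two identical quarks and gives $2T(x)T(y)$, with $T(x)=\frac12[\varphi(x_1,x_2,x_3)+\varphi(x_3,x_2,x_1)]$. The sum of the hard diagrams is symmetric under the exchange of lines 1 and 3. It is thus integrated with the weight $(f_N^2/96)\cdot43200\,\Omega\prod_ix_iy_i$, where
\begin{equation}
\Omega=\frac{\frac12\big[\varphi(x)\varphi(y)+(1\leftrightarrow3)\big]+2T(x)T(y)}{43200\;x_1x_2x_3\,y_1y_2y_3}\,.
\label{eq:Omega}
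\end{equation}
We make the usual assumption that $\varphi/(x_1x_2x_3)$ is bounded. The asymptotic DA, $\varphi=120x_1x_2x_3$, has $\Omega=1$.

The mesonic matrix element contains a single function $\Xi(\beta)$, the time-like Isgur--Wise function \cite{FG,IW}. It depends on $M$ only through logarithms. We normalize it by
\begin{equation}
\langle\overline DD|\,\bar h\gamma^\mu h\,|0\rangle=\Xi\,(k_c-k_{\bar c})^\mu\,.
\end{equation}
The $c\bar c$ pair will turn out to be in a spin triplet. With Pauli spinors $\chi$ and $\chi'$ we can then write
\begin{equation}
\bar u(k_c)\,\Gamma\,v(k_{\bar c})=-\sqrt s\;\chi^\dagger\,\bm{\mathcal F}\cdot\bm\sigma\,\chi'\,.
\label{eq:Fdef}
\end{equation}
In the trace formula of the static theory the light spins are coupled by $\bar v(k_{\bar c})u(k_c)\propto\mathbf n\cdot\bm\sigma$. Up to a phase the formula therefore reads
\begin{equation}
\langle\overline D{}^{(*)}D^{(*)}|\,\bar h\,\Gamma\,h\,|0\rangle=
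\frac{\beta\sqrt s\;\Xi}{\sqrt{1-\beta^2}}\;\frac12\,\mathrm{tr}\big[S_1\,(\bm{\mathcal F}\cdot\bm\sigma)\,S_2\,(\mathbf n\cdot\bm\sigma)\big]\,.
\label{eq:trace}
\end{equation}
Here $S_{1,2}=1$ for a pseudoscalar meson and $S_{1,2}=\bm\varepsilon^*\cdot\bm\sigma$ for a vector meson with rest-frame polarization $\bm\varepsilon$.

\section{Hard scattering amplitude}
\label{sec:hard}

The tree diagrams for the subprocess (\ref{eq:sub}) are of order $g_s^6$. We classify them by the number of gluons attached to the heavy line. Between the colour-singlet nucleon states one has $T_1^aT_2^bT_3^c\to d^{abc}/12$ and $T_i\cdot T_j\to-2/3$ for $i\ne j$. The colour-singlet coefficient of the heavy line is one third of its trace.

Diagrams with one gluon on the heavy line vanish since $\mathrm{tr}\,T^a=0$. In the remaining diagrams a three-gluon vertex would give $f^{abc}d^{abc}=0$. We are left with two classes, whose colour factors are
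\begin{equation}
\text{three gluons:}\quad\frac13\cdot\frac{d^{abc}}4\cdot\frac{d^{abc}}{12}=\frac5{54}\,,\qquad
\text{two gluons:}\quad\frac13\cdot\frac12\cdot\Big(\frac23\Big)^2=\frac2{27}\,.
\end{equation}
Both classes have six vertices, two quark propagators and three gluon propagators, so that their factors of $i$ agree. We work in Feynman gauge.

A light line $i$ with a single vertex emits a gluon of momentum $k_i=x_ip+y_iq$, with $k_i^2=x_iy_is$. Its current is $\bar v(q)\gamma^\mu u(p)=\sqrt{2s}\,\epsilon_i^\mu$, where $\epsilon_1=\epsilon_3=\epsilon_+$, $\epsilon_2=\epsilon_-$ and $\epsilon_\pm=(0,1,\pm i,0)/\sqrt2$. The phases of the three currents are common to all diagrams. The heavy propagators have the denominators $(k_c-k_i)^2-M^2=-sD_i$ and $(k_i-k_{\bar c})^2-M^2=-s\tilde D_i$, with
\begin{equation}
D_i=\tfrac12(\sigma_i-z\delta_i)\,,\quad\tilde D_i=\tfrac12(\sigma_i+z\delta_i)\,,\quad
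\sigma_i=x_i\bar y_i+y_i\bar x_i\,,\quad\delta_i=x_i-y_i\,.
\end{equation}
We also need $e=2\epsilon_\pm\cdot k_c=-\sqrt{s/2}\,\beta\sin\theta$, for which $e^2=2\kappa s$.

After use of the Dirac equation the six three-gluon diagrams give, between the heavy spinors,
\begin{equation}
g_s^6\,\frac5{54}\,\frac{(2s)^{3/2}}{s^5\prod_ix_iy_i}\sum_{(ijk)}\frac{N_{ijk}}{D_i\tilde D_k}\,,\qquad
N_{ijk}=(e+\slashed k_i\slashed\epsilon_i)\,\slashed\epsilon_j\,(e+\slashed k_k\slashed\epsilon_k)\,.
\label{eq:3g}
\end{equation}
Since $\slashed\epsilon_+^2=0$ and $\slashed\epsilon_+\slashed\epsilon_-\slashed\epsilon_+=-2\slashed\epsilon_+$, the numerators are
\begin{equation}
\begin{split}
N_{123}&=e^2\slashed\epsilon_-+e\,(\slashed k_1\slashed\epsilon_+\slashed\epsilon_--\slashed k_3\slashed\epsilon_-\slashed\epsilon_+)-2\slashed k_1\slashed k_3\slashed\epsilon_+\,,\\
N_{132}&=e^2\slashed\epsilon_+-e\,\slashed k_2\slashed\epsilon_+\slashed\epsilon_-\,,\qquad
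N_{231}=e^2\slashed\epsilon_++e\,\slashed k_2\slashed\epsilon_-\slashed\epsilon_+\,,
\end{split}
\end{equation}
together with those obtained by $1\leftrightarrow3$.

In the two-gluon diagrams line $j$ couples directly to the heavy line. Line $i$ absorbs the gluon from line $k$ and emits one of momentum $p+q-k_j$ and virtuality $\bar x_j\bar y_js$. The two orderings on line $i$ add up to
\begin{equation}
\begin{split}
&\sqrt{2s}\;\bar v(q)\Big[\gamma^\mu\,\frac{x_i\slashed p+\slashed k_k}{\bar x_jy_ks}\,\slashed\epsilon_k
-\slashed\epsilon_k\,\frac{y_i\slashed q+\slashed k_k}{\bar y_jx_ks}\,\gamma^\mu\Big]u(p)
=\frac{4\,\epsilon_i\cdot\epsilon_k}{\bar x_j\bar y_j}\;l_j^\mu\,,\\
&l_j=\bar y_jq-\bar x_jp\,.
\end{split}
\end{equation}
This current is conserved. It vanishes unless lines $i$ and $k$ have opposite helicities, so $j=1$ or $3$, and then $\epsilon_i\cdot\epsilon_k=-1$. Attaching the two gluons to the heavy line in both orders we obtain
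\begin{equation}
g_s^6\,\frac2{27}\,\frac{(2s)^{3/2}}{s^5}\sum_{j=1,3}\sum_{i\ne j}\frac{2B_j}{x_jy_j\,x_ky_k\,\bar x_j^2\bar y_j^2}\,,\qquad
B_j=\frac{(e+\slashed k_j\slashed\epsilon_+)\slashed l_j}{D_j}+\frac{\slashed l_j(e+\slashed k_j\slashed\epsilon_+)}{\tilde D_j}\,.
\label{eq:2g}
\end{equation}
We integrate the sum of (\ref{eq:3g}) and (\ref{eq:2g}) with the weight of Sect.~\ref{sec:soft}. This gives Eq.~(\ref{eq:fact}) with
\begin{equation}
\Gamma=-\frac1{2s}\int[dx][dy]\;\Omega\,\Big[\sum_{(ijk)}\frac{N_{ijk}}{D_i\tilde D_k}
+\frac85\sum_{j=1,3}\sum_{i\ne j}\frac{x_iy_i}{\bar x_j^2\bar y_j^2}\,B_j\Big]\,.
\label{eq:Gamma}
\end{equation}

The products of three Dirac matrices are reduced with
\begin{equation}
\begin{aligned}
\slashed p\slashed\epsilon_\pm\slashed\epsilon_\mp&=-\slashed p(1\mp\gamma_5)\,,&
\slashed q\slashed\epsilon_\pm\slashed\epsilon_\mp&=-\slashed q(1\pm\gamma_5)\,,\\
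\slashed p\slashed q\slashed\epsilon_+&=\tfrac s2\,\slashed\epsilon_+(1-\gamma_5)\,,&
\slashed q\slashed p\slashed\epsilon_+&=\tfrac s2\,\slashed\epsilon_+(1+\gamma_5)\,.
\end{aligned}
\end{equation}
For example, the two numerators in $B_j$ become $e\slashed l_j+\frac s2\slashed\epsilon_+(\mp\delta_j+\sigma_j\gamma_5)$. The weight $\Omega$ is invariant under $1\leftrightarrow3$ and under $x\leftrightarrow y$, and the latter exchanges $D_i$ with $\tilde D_i$. By these symmetries $\slashed p$ and $\slashed q$ survive only in their difference:
\begin{equation}
\Gamma=f_1\slashed\epsilon_++f_2\slashed\epsilon_-+f_3\,\frac es(\slashed p-\slashed q)
+\Big[f_4\slashed\epsilon_++f_5\,\frac es(\slashed p-\slashed q)\Big]\gamma_5\,.
\end{equation}
With the three-gluon and two-gluon integrals
\begin{equation}
\langle w\rangle_{ik}=\int[dx][dy]\,\frac{\Omega\,w}{D_i\tilde D_k}\,,\qquad
\{w\}=\frac85\int[dx][dy]\,\frac{x_2y_2+x_3y_3}{\bar x_1^2\bar y_1^2}\,\frac{\Omega\,w}{D_1}\,,
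\label{eq:brackets}
\end{equation}
the coefficients are
\begin{equation}
\begin{split}
f_1&=\langle x_1y_3+x_3y_1\rangle_{13}-4\kappa\langle1\rangle_{12}+\{\delta_1\}\,,\qquad
f_2=-2\kappa\langle1\rangle_{13}\,,\\
f_3&=-\langle\delta_3\rangle_{13}-\langle\delta_2\rangle_{12}+\{\bar x_1+\bar y_1\}\,,\\
f_4&=\langle x_3y_1-x_1y_3\rangle_{13}-\{\sigma_1\}\,,\qquad
f_5=\langle x_2+y_2\rangle_{12}-\langle x_3+y_3\rangle_{13}\,.
\end{split}
\label{eq:fi}
\end{equation}

All these integrals are real and converge absolutely. Indeed $|\delta_i|\le\sigma_i$ implies $D_i,\tilde D_i\ge\frac12(1-\beta)\sigma_i$, and $1/\sigma_i$ is integrable over the unit square. In $\{w\}$ the factor $1/(\bar x_1^2\bar y_1^2)$ is cancelled by $\int dx_2\,dy_2\,(x_2y_2+x_3y_3)=\frac12\bar x_1^2\bar y_1^2$. There are thus no end-point singularities and no poles inside the integration region.

It remains to insert the heavy spinors. For purely spatial vectors $V$ and $A$, the matrix $\slashed V+\slashed A\gamma_5$ has the form (\ref{eq:Fdef}) with
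$\bm{\mathcal F}=\mathbf V_T+\sqrt{1-\beta^2}\,\mathbf V_L-i\beta\,\mathbf A\times\mathbf n$,
where $L$ and $T$ refer to the direction $\mathbf n$. A spin singlet would require $A^0\ne0$ and does not occur. We expand in the polar basis, $\sqrt2\,\bm{\mathcal F}=F_n\mathbf n+F_\theta\mathbf e_\theta+iF_\phi\mathbf e_\phi$, and find
\begin{equation}
\begin{aligned}
F_n&=\sqrt{1-\beta^2}\,\sin\theta\;F\,,& F&=f_1+f_2-zf_3\,,\\
F_\theta&=F\cos\theta+\beta\,(f_3+f_4)\,,& F_\phi&=f_1-f_2+zf_4+4\kappa f_5\,.
\end{aligned}
\label{eq:Fs}
\end{equation}
Equations (\ref{eq:fi}) and (\ref{eq:Fs}) hold for any DA.

Two limits can be compared with the literature. At $\beta=0$ only $F=\langle x_1y_3+x_3y_1\rangle_{13}$ remains, which is positive for every non-negative DA. It reproduces the $J/\psi\to p\bar p$ amplitude with its normalization, Eqs.~(14) and (16) of Ref.~\cite{Kivel}, with $J_0=1350\,F$. At $\beta=1$ the two-gluon terms enter through $f_1+zf_4$ and $f_3+f_4$. After symmetrization in $x\leftrightarrow y$ their kernels are proportional to $2z\,x_1y_1$ and to $\sigma_1$, both divided by $\bar x_1\bar y_1D_1\tilde D_1$. These are the kernels of the two-photon amplitudes $\delta\tilde G_M$ and $\tilde F_3$ in Ref.~\cite{KV}.

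\section{The convolution in closed form}
\label{sec:closed}

The DA is needed at a scale of order $M$. Evolution drives it logarithmically to the asymptotic form \cite{LB}, so the case $\Omega=1$ is the limit $M\to\infty$ of the coefficients (\ref{eq:fi}). Define
\begin{equation}
\omega=\frac{dx\,dy}{a\bar xy+\bar ax\bar y}\,,\qquad
L=\ln\frac{1-z}{1+z}\,,\qquad P=\frac{\pi^2+L^2}2\,.
\end{equation}
The variable $L$ is twice the rapidity of the $\overline D$ along the proton direction.

For $\Omega=1$ the two-gluon integrals are $\{w\}=\frac45\int w\,\omega$, taken over the unit square. The Appendix gives
\begin{equation}
\{\delta_1\}=\tfrac45(zP+2L)\,,\quad\{\bar x_1+\bar y_1\}=\tfrac45P\,,\quad\{\sigma_1\}=\tfrac45(z^2P+2zL+2)\,.
\label{eq:two}
\end{equation}
In the three-gluon integrals we put $(x_i,y_i)=(x,y)$ and $(x_k,y_k)=(\bar x',\bar y')$. The measure becomes $\omega\,\omega'$ on the ordered region $x<x'$, $y<y'$, whatever the pair $ik$. Three master integrals suffice, and they too are evaluated in the Appendix:
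\begin{equation}
\begin{split}
w_0&=\langle1\rangle=\tfrac13P^2\,,\\
w_1(a)&=\langle x\rangle=\langle\bar y'\rangle=\tfrac13aP^2+\tfrac23aLP+P-\tfrac23\pi^2\,,\\
w_2(a)&=\langle x\bar y'\rangle=\tfrac13a^2P^2+\tfrac23a(3a-1)LP+2a(1+a)P+2aL+1-2\pi^2a\,.
\end{split}
\label{eq:masters}
\end{equation}
The exchange $x\leftrightarrow y$ amounts to $a\to\bar a$, $L\to-L$. The combinations that occur in Eq.~(\ref{eq:fi}) are therefore
\begin{equation}
\begin{split}
\langle x_1y_3+x_3y_1\rangle&=\tfrac16(1+z^2)P^2+\tfrac43zLP+(3+z^2)P+2zL+2-2\pi^2\,,\\
\langle x_1y_3-x_3y_1\rangle&=\tfrac13zP^2+\tfrac13(1+3z^2)LP+4zP+2L-2\pi^2z\,,\\
-\langle\delta_3\rangle_{13}=-\langle\delta_2\rangle_{12}&=\tfrac13zP^2+\tfrac23LP\,,
\end{split}
\end{equation}
and $f_5=0$. We insert these into Eq.~(\ref{eq:Fs}) and use $4\kappa=\beta^2-z^2$. The result is
\begin{align}
F&=\frac{1-3\beta^2}6\,P^2+(3+z^2)P+2zL+2-2\pi^2+\frac85L\,,\label{eq:F}\\
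F_\theta&=F\cos\theta+\beta\Big[\frac z3P^2+(1-z^2)LP-4zP-2L+2\pi^2z\Big]\nonumber\\
&\quad+\frac45\beta\big[(1-z^2)P-2zL-2\big]\,,\\
F_\phi&=\frac{1-\beta^2}6\,P^2+(1-z^2)(zLP+3P-2\pi^2)+2\nonumber\\
&\quad+\frac45\big[(1-z^2)(zP+2L)-2z\big]\,.\label{eq:Fphi}
\end{align}
In each expression the last term is due to two gluons. At threshold
\begin{equation}
F=F_0=\frac{\pi^4}{24}-\frac{\pi^2}2+2\simeq1.124\,.
\end{equation}

The master integrals can be tested independently. At $z=0$ they give $w_2/4=0.140$, $w_0/4=2.029$ and $(3w_2-w_1)/6=-0.121$. The Taylor coefficients in $w_2=\sum_nw_2^{(n)}z^n$ give $(w_2^{(2)}-w_2^{(1)})/12=0.012$. These are the four integrals that were computed numerically in Eqs.~(87)--(90) of Ref.~\cite{Kivel}.\footnote{Equation numbers refer to the first arXiv version. The comparison concerns the integrals. The small term linear in the momentum fractions in Eq.~(86) of that paper has no counterpart in the $S$-wave projection of our amplitude, since $f_5=0$.}

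\section{Cross Sections}
\label{sec:cross}

We square the trace (\ref{eq:trace}), sum over the meson polarizations and average over the nucleon helicities. This gives
\begin{equation}
\frac{d\sigma}{d\cos\theta}=\frac{C^2\,|\Xi|^2\beta^3}{64\pi s\,(1-\beta^2)}\times
\begin{cases}
F_n^2&\text{for }\overline DD\,,\\
F_\theta^2+F_\phi^2&\text{for }\overline DD^*\text{ and for }\overline D{}^*D\,,\\
3F_n^2+2F_\theta^2+2F_\phi^2&\text{for }\overline D{}^*D^*\,.
\end{cases}
\label{eq:xs}
\end{equation}
The same formula describes $e^+e^-$ annihilation if one sets $\Gamma=\slashed\epsilon_+$ and replaces $C$ by $\frac23\cdot4\pi\alpha$. In that case $F=F_\phi=1$ and $F_\theta=\cos\theta$, and one recovers the known ratios $1:s/M^2:3+s/M^2$ for $\overline DD$, $\overline DD^*+\overline D{}^*D$ and $\overline D{}^*D^*$ \cite{FG}. The Isgur--Wise function cancels between the two reactions, together with its scale dependence. We arrive at
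\begin{equation}
\frac{d\sigma_{p\bar p\to\overline DD}/d\cos\theta}{d\sigma_{e^+e^-\to\overline DD}/d\cos\theta}
=\Big(\frac{4000\,\pi^2\alpha_s^3f_N^2}{\alpha\,s^2}\Big)^2F^2\,.
\label{eq:ratio}
\end{equation}
For $\overline DD^*$ the factor $F^2$ is replaced by $(F_\theta^2+F_\phi^2)/(1+\cos^2\theta)$.

Several consequences do not depend on the DA. The ratio (\ref{eq:ratio}) is the same for $\overline{D^0}D^0$, $D^-D^+$ and $D_s^-D_s^+$ at equal $s$ and $\beta$, although the scalar-diquark handbag produces only the first pair. Isospin makes the $\overline{D^0}D^0$ and $D^-D^+$ cross sections equal. The $\overline DD$ amplitude vanishes along the beam axis. Finally, at every angle,
\begin{equation}
d\sigma_{\overline D{}^*D^*}=3\,d\sigma_{\overline DD}+d\sigma_{\overline DD^*}+d\sigma_{\overline D{}^*D}\,.
\end{equation}

For the asymptotic DA the $\overline DD$ angular distribution is $F^2\sin^2\theta$, with $F$ from Eq.~(\ref{eq:F}). The three-gluon part of $F$ is even in $z$ and the two-gluon part is odd, so their interference gives a charge asymmetry. For small $\beta$ we have $F\simeq F_0-\frac{16}5\beta\cos\theta$. The $\overline D$ then prefers the proton hemisphere, with a forward--backward asymmetry $12\beta/(5F_0)\simeq2.1\,\beta$. At $\theta=90^\circ$ one has exactly
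\begin{equation}
F=F_0-\frac{\pi^4}8\beta^2\,,
\label{eq:ninety}
\end{equation}
which vanishes at $\beta^2=\frac13-4/\pi^2+16/\pi^4\simeq0.092$. This fast variation has the same origin as the large relativistic correction to $J/\psi\to p\bar p$ found in Ref.~\cite{Kivel}.

For an impression of the size we take $\alpha_s=0.3$, the lattice value $f_N\simeq3.5\times10^{-3}\,\text{GeV}^2$ \cite{RQCD} and $s=20\,\text{GeV}^2$. Then $\beta^2\simeq0.30$, Eq.~(\ref{eq:ninety}) gives $F\simeq-2.6$, and the ratio (\ref{eq:ratio}) is about $1.3\times10^{-4}$ at $90^\circ$. The $e^+e^-$ cross section is below 1~nb at this energy \cite{Belle}, so the leading term is below a picobarn. This number is only indicative. At $\beta=0$ the same inputs give $5\times10^{-4}$ for the ratio of the $p\bar p$ and $e^+e^-$ widths of the $J/\psi$, whereas the measured value is $0.036$ \cite{PDG}. Even after rescaling by this discrepancy, the leading term stays well below the nanobarn level.

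\section{The double handbag in the heavy-quark limit}
\label{sec:handbag}

The amplitude of Refs.~\cite{GPS1,GPS2} is $\mathcal M^{\rm hb}_{\mu\nu}=2\mu\nu\,H_{-\mu,-\nu}R^2$, with $\mu,\nu=\pm\frac12$ and
\begin{equation}
R=\int_\xi^1\frac{dx}{\sqrt{x^2-\xi^2}}\int\frac{d^2k_\perp}{16\pi^3}\,\psi_D(x',\mathbf k'_\perp)\,\psi_p(\tilde x,\tilde{\mathbf k}_\perp)\,,\quad
x'=\frac{x-\xi}{1-\xi}\,,\quad\tilde x=\frac{x+\xi}{1+\xi}\,.
\end{equation}
The skewness satisfies $0\le\xi<1$, and the transverse arguments of the light-cone wave functions are translates of $\mathbf k_\perp$. The hard amplitudes obey $|H|\le\frac{16\pi}9\alpha_sF_s(x_0^2s)$, where $x_0=m_c/M$ and $F_s(\hat s)=Q_0^2/(\hat s-Q_0^2)$ is the diquark form factor.

We bound $R$ for all wave functions with
\begin{equation}
\int\frac{d^2k_\perp}{16\pi^3}\,|\psi_p(x,\mathbf k_\perp)|\le c_p\,x\bar x\,,\qquad
|\psi_D(x,\mathbf k_\perp)|\le\sqrt{xM}\;\phi(\bar xM)\,.
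\label{eq:hyp}
\end{equation}
Here $c_p$ and the function $\phi$ are independent of $M$, and $\phi_1=\int_0^\infty u\,\phi(u)\,du$ is finite. The first condition is the usual linear end-point behaviour. The second is heavy-quark scaling: the light quark stays soft and the norm stays finite.

The wave functions of Ref.~\cite{GPS2} are of this kind. In the notation of that paper the proton has $c_p=N_p/(16\pi^2a_p^2)$. For the meson, heavy-quark scaling means $\bar x_0=\bar\Lambda/M$, $a_D^2=1/(u_0M)$ and $N_D=n_D\sqrt M$, with fixed $\bar\Lambda$, $u_0$ and $n_D$. Then $|\psi_D|\le n_D\sqrt M\,\exp(-A/x)$, where $A=(u-\bar\Lambda)^2/(u_0u)$ and $u=\bar xM$. At large $M$ one has $\exp(-A/x)\le\sqrt{2x}\,\exp(-A)$, which is evident for $x\ge\frac12$ and follows from $A\ge\frac12$ otherwise. So $\phi=\sqrt2\,n_D\exp(-A)$ will do.

We now use $x^2-\xi^2=(1-\xi^2)\,\tilde xx'$, $dx=(1-\xi)\,dx'$ and $1-\tilde x=(1-x')(1-\xi)/(1+\xi)$. The conditions (\ref{eq:hyp}) give
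\begin{equation}
|R|\le c_p\Big(\frac{1-\xi}{1+\xi}\Big)^{3/2}\int_0^1dx'\,\sqrt{\tilde x}\,(1-x')\sqrt M\,\phi\big((1-x')M\big)\le\frac{c_p\,\phi_1}{M^{3/2}}\,.
\end{equation}
Hence, uniformly in the angle,
\begin{equation}
|\mathcal M^{\rm hb}_{\mu\nu}|\le\frac{8\pi}9\,\alpha_s\,F_s(x_0^2s)\,\frac{c_p^2\phi_1^2}{M^3}=O(M^{-5})\,.
\end{equation}
The annihilation amplitude, on the other hand, is
\begin{equation}
|\mathcal M_{+-}|=C\,\beta\sin\theta\,|\Xi F|\,,
\end{equation}
which is of order $M^{-4}$ up to logarithms. Wherever $\Xi\ne0$ it therefore dominates at every fixed angle off the beam axis, apart from the isolated zeros of $F$. The integrated cross section scales as $M^{-10}$, while the handbag alone gives at most $M^{-12}$.

The bound is a statement about the limit. At the physical charm mass $1-x_0\simeq0.3$ is not small, and the estimates of Sect.~\ref{sec:cross} do not exclude that the handbag is numerically the larger term.

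\section{Summary}
\label{sec:summary}

We have derived the leading-power amplitude for $p\bar p\to\overline D{}^{(*)}D^{(*)}$ at order $\alpha_s^3$ within collinear factorization. It is given for any nucleon DA by Eqs.~(\ref{eq:fi}) and (\ref{eq:Fs}), and in closed form for the asymptotic DA by Eqs.~(\ref{eq:F})--(\ref{eq:Fphi}). Its only other hadronic input is measured in $e^+e^-$ annihilation. For wave functions with heavy-quark scaling, the double handbag is a power correction to this amplitude.

The result fixes the heavy-quark limit of the process, but it is not a precise prediction at the charm mass. A cross section of some nb at $\overline{\text{P}}\text{ANDA}$ would have to come from terms beyond the one calculated here. The ratio of charged to neutral pairs, the rate along the beam axis and the $D_s^-D_s^+$ channel can tell the two mechanisms apart.

\appendix
\section*{Appendix: The master integrals}

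Put $\rho=\bar a/a=e^L$, $X=1-x/a$ and $Y=1-y/\bar a$. Then $\omega=dX\,dY/(1-XY)$ on the rectangle $[-\rho,1]\times[-1/\rho,1]$. Let
\[
\lambda_0=\ln(1-X)=\ln\frac xa\,,\qquad\lambda_1=\ln\Big(1+\frac X\rho\Big)=\ln\frac{\bar x}{\bar a}\,,\qquad\lambda=\lambda_0-\lambda_1\,.
\]
All integrals below run over the full range of $X$ or $Y$. One has
\begin{equation}
\int\frac{dY}{1-XY}=-\frac\lambda X\,,\qquad\int\frac{Y\,dY}{1-XY}=-\frac\lambda{X^2}-\frac1{\bar aX}\,,
\label{eq:A1}
\end{equation}
and the inversion formula for the dilogarithm reads $\Li(-\rho)+\Li(-1/\rho)=\pi^2/3-P$. We need the following one-dimensional integrals:
\begin{equation}
\begin{gathered}
\int\frac{dX}X\lambda=-P\,,\qquad\int\frac{dX}X\lambda^2=-\frac23LP\,,\qquad\bar a\int\frac{dX}{X^2}\lambda^2=\frac{2\pi^2}3\,,\\
\bar a\int\frac{dX}{X^2}\lambda\lambda_1=-aP+L\ln\bar a+\Li(-1/\rho)\,,\\
a\int dX\,\lambda\lambda_0=\frac{\pi^2}6-L-L\ln a\,,\qquad a\int dX\,\lambda\lambda_1=-\frac{\pi^2}6-L-L\ln\bar a\,,\\
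a\int dX\,\lambda=L\,,\qquad\int dX\,\frac{1-X}X\lambda_0=\Li(-\rho)-\frac{\pi^2}6+\frac{1+\ln a}a\,.
\end{gathered}
\label{eq:A2}
\end{equation}
The last two lines are elementary in the variable $x$. For the others use $t=e^\lambda\in(0,\infty)$, with $dX/X\to dt\,[1/(1-t)+1/(t+\rho)]$, $\bar a\,dX/X^2\to dt/(1-t)^2$ and $\lambda_1=\ln[(1+\rho)/(t+\rho)]$. The first line then consists of standard integrals. In the second line both sides have the $\rho$-derivative $P/(1+\rho)^2$ and vanish as $\rho\to\infty$.

Equations (\ref{eq:A1}) and (\ref{eq:A2}) give $\int\omega=P$ and $\int x\,\omega=aP+L$, and by symmetry $\int y\,\omega=\bar aP-L$. Together with $\sigma_1=2D_1+z\delta_1$ this proves Eq.~(\ref{eq:two}).

In the ordered integrals $X>X'$ and $Y>Y'$. Integrating over the unprimed variables and then dropping the primes, we find
\[
w_0=\int G\,\omega\,,\qquad G=\frac{\pi^2}6-\Li(X)-\Li(Y)+\Li(XY)\,.
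\]
The function $G$ vanishes on the upper edges and equals $P$ at the lower corner, where $\omega$ is singular. To differentiate in $L$ we subtract this corner value, held constant. The subtracted term contributes $P\,dP/dL=LP$, and the two moving edges give
\[
\frac{dw_0}{dL}=LP+\rho\int dY\,\frac{G(-\rho,Y)-P}{1+\rho Y}-\frac1\rho\int dX\,\frac{G(X,-1/\rho)-P}{1+X/\rho}\,.
\]
We integrate by parts, and substitute $X=-\rho Y$ in the first integral:
\[
\frac{dw_0}{dL}=LP+\Big(P\ln a-\int\frac{dX}X\lambda\lambda_0\Big)-\Big(P\ln\bar a-\int\frac{dX}X\lambda\lambda_1\Big)=\frac23LP\,.
\]
Hence $w_0-P^2/3$ is constant. The original integral is analytic in $z$ away from the real half-lines $|z|\ge1$. For imaginary $z$ one has $|D_i|,|\tilde D_i|\ge\sigma_i/2$, so $w_0\to0$ as $z\to i\infty$ by dominated convergence. In this limit $L\to-i\pi$ and $P\to0$, so the constant is zero.

Next let $g(u)=(1-u)\ln(1-u)$. The integral of $X\omega$ over the unprimed variables is $[g(X'Y')-g(Y')]/Y'-g(X')$. We integrate it against $\omega'$ and against $Y'\omega'$, using Eq.~(\ref{eq:A1}). In the terms with $g(Y')$ we integrate over $X'$ first and then substitute $X=-\rho Y'$. This gives
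\begin{align*}
\langle X\rangle&=I_1+\int dX\Big[\frac{\lambda^2}X-\lambda\lambda_0-\frac{\rho\lambda\lambda_1}{X^2}\Big]\,,\\
\langle XY'\rangle&=I_2-\int dX\Big[\frac{\lambda^2}X-\frac{\lambda\lambda_1}\rho-\frac{\lambda\lambda_0}{X^2}-\frac{1-X}{\bar aX}\lambda_0\Big]\,,
\end{align*}
where direct integration yields
\begin{align*}
aI_1&=a\int dX\,dY\,\frac{\ln(1-XY)}Y=-\frac{\pi^2}6z-\bar a\,\Li(-\rho)+a\,\Li(-1/\rho)-L\,,\\
I_2&=\int dX\,dY\,\ln(1-XY)=P-\frac2{a\bar a}-\frac{\ln a}a-\frac{\ln\bar a}{\bar a}\,.
\end{align*}
After inserting Eq.~(\ref{eq:A2}), the dilogarithms occur only in the combination fixed by the inversion formula. We obtain
\begin{align*}
a\langle X\rangle&=\tfrac23\pi^2-P-\tfrac23aLP\,,\\
a\bar a\langle XY'\rangle&=\tfrac23a\bar aLP-2a^2P-2aL-1+\tfrac23\pi^2a\,.
\end{align*}
Finally, $x=a(1-X)$ and $\bar y'=a+\bar aY'$. The map $(x,y,x',y')\to(\bar y',\bar x',\bar y,\bar x)$ preserves the measure and the ordered region. It shows that $\langle\bar y'\rangle=\langle x\rangle$, that is, $\bar a\langle Y'\rangle=-a\langle X\rangle$. Therefore
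\[
w_1=aw_0-a\langle X\rangle\,,\qquad w_2=a^2w_0-2a^2\langle X\rangle-a\bar a\langle XY'\rangle\,,
\]
which completes the derivation of Eq.~(\ref{eq:masters}).

\end{document}
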